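\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=3.2cm,top=2.7cm,right=3.2cm]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title{Arrangements of Torelli type via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Faenzi, Matei and Vall\`es that
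characterizes the hyperplane arrangements, reduced or not, which are recovered
as the unstable hyperplanes of their Dolgachev sheaf. An extra unstable
hyperplane yields a function on the dual finite scheme, and the
Kronecker--Weierstrass variety is read off from the powers and the eigenvectors
of this function.
\end{abstract}

\maketitle

\section*{Introduction}

A finite set $Z$ in the dual space $\p_n$ of $\p^n$ determines an arrangement
$D_Z$ of hyperplanes of $\p^n$. The Torelli problem asks whether $Z$ can be
recovered from the sheaf of $1$-forms with logarithmic poles along $D_Z$.
Dolgachev and Kapranov \cite{DK} showed that this is so for at least $2n+3$
points in general linear position, unless they lie on a rational normal curve.
Vall\`es \cite{V} extended this to fewer points, by recovering $Z$ as the set
of unstable hyperplanes of the logarithmic bundle.

For arbitrary arrangements, Dolgachev \cite{D} posed the problem for a subsheaf
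$\tilde\Omega_{\p^n}(\log D_Z)$ of the logarithmic sheaf. It was solved by
Faenzi, Matei and Vall\`es \cite{FMV}. They generalize Dolgachev's sheaf to a
sheaf $\sF_Z$ attached to a finite subscheme $Z\subset\p_n$, and call $Z$
\emph{Torelli} when the unstable hyperplanes of $\sF_Z$ are exactly the points
of $Z$.

Their answer involves the following varieties. Let $n=d+n_1+\cdots+n_s$, with
$d,s\ge0$ and $1\le n_i\le n-1$. A \emph{Kronecker--Weierstrass (KW) variety of
type $(d;s)$} is a reduced union $Y=C\cup L_1\cup\cdots\cup L_s\subset\p_n$,
where $L_i$ is a linear space of dimension $n_i$, and:
\begin{enumerate}[i)]
\item if $d>0$, then $C\cong\p^1$ is a curve of degree $d$ whose span $L$ has
dimension $d$, each $L_i$ meets $L$ in just one point, this point is on $C$,
and no two of the $L_i$ meet;
\item if $d=0$, then $C$ is one point, called \emph{distinguished}, and the
$L_i$ pass through it and meet nowhere else.
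\end{enumerate}

\begin{main}[Faenzi--Matei--Vall\`es]\label{main}
Let $Z$ be a subscheme of finite length of $\p_n$ whose support lies in no
hyperplane. The following are equivalent:
\begin{enumerate}[i)]
\item $Z$ is not Torelli;
\item $Z$ is a subscheme of a KW variety of some type $(d;s)$, whose
distinguished point, in case $d=0$, is outside $Z$.
\end{enumerate}
\end{main}

In this note we prove the theorem by working in the finite-dimensional algebra
$A=\HH^0(\sO_Z)$. A point $y$ is unstable precisely when some non-constant
$a\in A$ multiplies every linear form vanishing at $y$ into a linear form. The
linear forms then have a basis consisting of one geometric progression
$z_0,az_0,\ldots,a^dz_0$ and of eigenvectors of $a$. The progression gives the
curve $C$, and the eigenspaces give the $L_i$.

The original proof is the only one we know in this generality. It uses
adjunctions in the derived category to convert instability into a section of
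$\mathcal S_y\otimes\cI_Z$, where $\mathcal S_y$ is a Koszul syzygy sheaf. It
then passes to a $2\times n$ matrix of linear forms and to a pencil of matrices,
applies the Kronecker--Weierstrass classification, and obtains $Y$ from a sheaf
on $\p^1$, separately for $d>0$ and $d=0$. For reduced complex points in
general linear position, Lazarsfeld and Sheridan \cite[Appendix]{LS} give
another argument, which rests on a spectral sequence and on Green's strong
Castelnuovo lemma \cite[(3.c.6)]{G}.

Here, once the definition of $\sF_Z$ is unwound, we need only Serre duality on
a projective space and the fact that an operator killed by a product of
distinct linear factors is diagonalizable. No classification of pencils is
used, and one argument covers all types $(d;s)$ and all scheme structures on
$Z$. The chain of subspaces producing our basis is a classical device, known in
matrix theory as a Wong sequence, see \cite{W,BT}. It is particularly simple
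in our situation, since its steps have dimension at most one and no Jordan
block can survive in its limit.

\subsection{Structure of the paper}
Section \ref{sec:steiner} expresses $\sF_Z$ through the multiplication of $A$.
Section \ref{sec:unstable} contains the proof of Theorem \ref{main}, followed
by a description of the unstable hyperplanes and a discussion of the
hypotheses. No result of \cite{FMV} is assumed.

\subsection{Notations}
The base field $\kk$ is infinite, of any characteristic. All points, including
those of $Z$, stand for hyperplanes and so are $\kk$-rational; for other
settings see Remark \ref{field}. Let $n\ge1$, let $E$ be the space of linear
forms on $\p_n$, and let $E_y\subset E$ consist of the forms vanishing at a
point $y$. A point of $\p^n$ is a non-zero $f\in E$ up to scalar, and it lies
on the hyperplane $H_y$ when $f\in E_y$.

Throughout, $Z$ is as in Theorem \ref{main} and $A=\HH^0(\sO_Z)$. We fix a
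trivialization $\sO_Z(1)\cong\sO_Z$. Restriction to $Z$ is then an injection
$E\to A$, and \emph{we regard $E$ as a subspace of $A$}. A homogeneous
polynomial in a basis of $E$ vanishes on the scheme $Z$ if and only if its
value in $A$ is zero.

\section{The Steiner sheaf of a finite scheme}\label{sec:steiner}

Let $p$ and $q$ be the projections to $\p^n$ and $\p_n$ of the incidence
divisor $\{(f,y)\mid f(y)=0\}$.

\begin{dfn}[\cite{FMV}]
The sheaf attached to $Z$ is
$\sF_Z=\RR\mathcal{H}om(\RR p_*q^*\cI_Z(1),\sO_{\p^n}(-1))$.
\end{dfn}

The following computation is the one in \cite{FMV}. We include it because we
need to know the map explicitly.

\begin{prop}\label{steiner}
Let $M:(A/\kk)\otimes\sO_{\p^n}(-1)\to(A/E)\otimes\sO_{\p^n}$ be given, at the
point $f$, by multiplication by $f$. Then $\sF_Z$ has the resolution:
\begin{equation}\label{resolution}
0\to(A/E)^*\otimes\sO_{\p^n}(-1)\xrightarrow{M^t}
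(A/\kk)^*\otimes\sO_{\p^n}\to\sF_Z\to0.
\end{equation}
\end{prop}

\begin{proof}
The sheaf $\sO_{\p^n}\boxtimes\cI_Z$ is torsion-free, so multiplication by the
equation of the incidence divisor gives an exact sequence:
\[
0\to\sO_{\p^n}(-1)\boxtimes\cI_Z\to\sO_{\p^n}\boxtimes\cI_Z(1)
\to q^*\cI_Z(1)\to0.
\]
By the ideal sequence of $Z$, the only cohomology of $\cI_Z$ and $\cI_Z(1)$ is
$\HH^1(\cI_Z)=A/\kk$ and $\HH^1(\cI_Z(1))=A/E$. Hence $\RR p_*q^*\cI_Z(1)$ is
the two-term complex $M$, placed in degrees $0$ and $1$. A general $f$ is a
unit of $A$, so $M$ is generically surjective and $M^t$ is injective.
Dualizing gives \eqref{resolution}.
\end{proof}

For reduced $Z$, the space $(A/E)^*$ consists of the linear relations among the
equations of the hyperplanes, and \eqref{resolution} is the presentation of
$\tilde\Omega_{\p^n}(\log D_Z)$ found in \cite[Sections 3 and 4]{D}.

\section{Unstable hyperplanes and multipliers}\label{sec:unstable}

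\begin{dfn}
A point $y\in\p_n$, or its hyperplane $H_y$, is \emph{unstable} if
$\HH^{n-1}(H_y,\sF_Z|_{H_y}(-n))\ne0$. A \emph{multiplier at $y$} is an element
$a\in A$ such that $aE_y\subset E$.
\end{dfn}

\begin{lem}\label{criterion}
A point $y$ is unstable if and only if there is a non-constant multiplier at
$y$. This is the case for every point of $Z$.
\end{lem}

\begin{proof}
By Serre duality on $H=H_y\cong\p^{n-1}$, the point $y$ is unstable if and only
if $\Hom(\sF_Z|_H,\sO_H)\ne0$. Since $\sF_Z|_H$ is the cokernel of $M^t|_H$,
this space is the kernel of:
\[
A/\kk\to(A/E)\otimes\HH^0(\sO_H(1))=\Hom(E_y,A/E),
\qquad a\mapsto(f\mapsto af).
\]
This proves the first assertion. If $y\in Z$, the maximal ideal of $y$ in the
Artinian ring $A$ kills some $a\ne0$. Then $aE_y=0$, and $a$ is not constant
because $E_y\ne0$.
\end{proof}

We will write bases of $E$ as $(z;w)=(z_0,\ldots,z_d;w_1,\ldots,w_s)$, where
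$d,s\ge0$, each $z_j$ is a linear form and each $w_i$ is a block of $n_i\ge1$
linear forms. Thus $n=d+n_1+\cdots+n_s$. The heart of the proof is the next
lemma.

\begin{lem}\label{basis}
Let $a$ be a multiplier at $y$. Then there are a basis $(z;w)$ of $E$, all of
whose members except $z_d$ vanish at $y$, and distinct scalars
$\lambda_1,\ldots,\lambda_s$, such that in $A$ we have:
\begin{equation}\label{relations}
az_j=z_{j+1}\quad(0\le j<d),\qquad aw_i=\lambda_iw_i\quad(1\le i\le s).
\end{equation}
\end{lem}

\begin{proof}
Set $U_0=E$ and $U_{j+1}=\{f\in E_y\mid af\in U_j\}$. Then $U_1=E_y$, and
$U_{j+1}\subset U_j$ by induction. For $j\ge1$ we have $aU_j\subset U_{j-1}$,
and an element $f\in U_j$ lies in $U_{j+1}$ if and only if $af\in U_j$. So
multiplication by $a$ induces injections:
\[
\cdots\hookrightarrow U_2/U_3\hookrightarrow U_1/U_2
\hookrightarrow U_0/U_1\cong\kk.
\]
Let $d$ be the largest index with $U_d\ne U_{d+1}$, put $U=U_{d+1}$, and pick
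$z_0\in U_d\setminus U$. For $0\le j\le d$, the element $z_j=a^jz_0$ gives a
basis of $U_{d-j}/U_{d-j+1}$. Hence $z_0,\ldots,z_d$ is a basis of $E$ modulo
$U$, and $E_y=U_1$ contains $z_0,\ldots,z_{d-1}$ and $U$.

Since $U=U_{d+2}$, we have $aU\subset U$. Let $P(t)=\prod(t-\lambda)$, where
$\lambda$ runs over the distinct values of $a$ at the points of $Z$. For
$u\in U$, the element $P(a)u$ lies in $U$, so it is a linear form, and it
vanishes at all points of $Z$. These points span $\p_n$, so $P(a)u=0$.
Therefore $a$ is diagonalizable on $U$, and we take for $w_1,\ldots,w_s$ bases
of its eigenspaces.
\end{proof}

\subsection{Kronecker--Weierstrass varieties and multipliers}

Put $c(t)=(1,t,\ldots,t^d)$. To any basis $(z;w)$ of $E$ and distinct scalars
$\lambda_1,\ldots,\lambda_s$ we attach a reduced variety
$Y=C\cup L_1\cup\cdots\cup L_s$ and a point $y$, as follows:
\begin{gather*}
C=\overline{\{[c(t);0]\mid t\in\mathbb A^1\}},\qquad y=[0,\ldots,0,1;0]\in C,\\
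L_i=\{z=z_0\,c(\lambda_i),\ \ w_h=0\text{ for all }h\ne i\}.
\end{gather*}
We call $(Y,y)$ the \emph{standard pair} of these data. The next lemma merely
restates the definition of a KW variety in coordinates.

\begin{lem}\label{standard}
If $(Y,y)$ is a standard pair with $(d,s)\ne(0,1)$, then $Y$ is a KW variety of
type $(d;s)$, with distinguished point $y$ if $d=0$.

Conversely, let $Y$ be a KW variety spanning $\p_n$. Let $y$ be its
distinguished point if $d=0$, and a point of $C$ lying on no $L_i$ if $d>0$.
Then $(Y,y)$ is a standard pair with $(d,s)\ne(0,1)$.
\end{lem}

\begin{proof}
The condition $(d,s)\ne(0,1)$ says exactly that $n_i\le n-1$ for all $i$. In a
standard pair, $L_i$ has dimension $n_i$ and meets the span $\{w=0\}$ of $C$
only at $p_i=[c(\lambda_i);0]$. Two of the $L_i$ can meet only inside
$\{w=0\}$. The $p_i$ are distinct if $d>0$ and all equal to $y$ if $d=0$, which
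gives the first assertion.

For the converse, let $L$ be the span of $C$, let $p_i=L\cap L_i$, and choose
a hyperplane $N_i$ of $L_i$ missing $p_i$. The vector spaces underlying
$L,N_1,\ldots,N_s$ span the one underlying $\p_n$, and their dimensions add up
to $n+1$, so their sum is direct. We get a basis $(z;w)$ by choosing
coordinates $z$ on $L$ and $w_i$ on $N_i$. If $d>0$, then $C$ is a rational
normal curve in $L$, and we choose $z$ so that $c(t)$ parametrizes $C$ with $y$
at $t=\infty$. Then $p_i=[c(\lambda_i);0]$ for distinct $\lambda_i\in\kk$. If
$d=0$, any distinct $\lambda_i$ will do.
\end{proof}

\begin{lem}\label{containment}
Let $(Y,y)$ be a standard pair with $y\notin Z$. Then $Z$ is a subscheme of $Y$
if and only if some $a\in A$ satisfies \eqref{relations}. Such an $a$ is a
multiplier at $y$, and it is constant if and only if $(d,s)=(0,1)$.
\end{lem}

\begin{proof}
Consider the matrix of linear forms:
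\[
\begin{pmatrix}f_1&\cdots&f_n\\ g_1&\cdots&g_n\end{pmatrix}
=\begin{pmatrix}
z_0&\cdots&z_{d-1}&w_1&\cdots&w_s\\
z_1&\cdots&z_d&\lambda_1w_1&\cdots&\lambda_sw_s
\end{pmatrix}.
\]
The relations \eqref{relations} read $af_r=g_r$ for all $r$. The $f_r$ form a
basis of $E_y$, so any solution $a$ is a multiplier at $y$. As $y\notin Z$,
the $f_r$ have no common zero on $Z$, so $\sum_m b_mf_m=1$ for some $b_m\in A$.

Assume $Z\subset Y$. The second row is $t$ times the first at $[c(t);0]$, and
$\lambda_i$ times the first on $L_i$. Hence the $2\times2$ minors vanish on
$Y$, and so they are zero in $A$. Then $a=\sum_m b_mg_m$ satisfies
$af_r=\sum_m b_mf_mg_r=g_r$.

Conversely, assume \eqref{relations}, so that $z=z_0c(a)$. We claim that every
polynomial $F$ satisfies, in $A$, the identity:
\begin{equation}\label{identity}
F(z;w)=F(z_0c(a);0)+\sum_{i=1}^s
\Bigl(F(z_0c(\lambda_i);w_i)-F(z_0c(\lambda_i);0)\Bigr),
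\end{equation}
where $F(\,\cdot\,;w_i)$ means that the other blocks are set to zero. It is
enough to check this for monomials. It is clear for a monomial in $z$ alone.
If exactly one block $w_i$ occurs, it holds because $aw_i=\lambda_iw_i$ allows
us to replace $a$ by $\lambda_i$. If members $u$ of $w_i$ and $v$ of $w_h$
occur, with $i\ne h$, then both sides are zero, since
$\lambda_iuv=auv=\lambda_huv$ forces $uv=0$.

Now let $F$ lie in the homogeneous ideal of $Y$. As $F$ vanishes on $C$ and on
each $L_i$, the expressions $F(z_0c(t);0)$ and $F(z_0c(\lambda_i);w_i)$ are
zero as polynomials in indeterminates $z_0,t,w_i$. Every term on the right of
\eqref{identity} is thus zero. So $F$ vanishes on the scheme $Z$, and
$Z\subset Y$.

Finally, if $(d,s)=(0,1)$, then $a-\lambda_1$ kills all the $f_m$, hence kills
$1$, and $a$ is constant. If $a$ is constant, then $d=0$, for otherwise $z_0$
and $z_1=az_0$ would be dependent, and $s=1$ since every $\lambda_i$ equals
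$a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{criterion}, $Z$ is not Torelli if and only if there is a
non-constant multiplier $a$ at some point $y\notin Z$.

Given such $a$ and $y$, Lemma \ref{basis} provides a standard pair $(Y,y)$ for
which \eqref{relations} holds. By Lemma \ref{containment}, $Z\subset Y$ and
$(d,s)\ne(0,1)$. By Lemma \ref{standard}, $Y$ is a KW variety, and for $d=0$
its distinguished point is $y\notin Z$.

Conversely, let $Y\supset Z$ be a KW variety as in the theorem. It spans $\p_n$
because $Z$ does. Let $y$ be its distinguished point if $d=0$; if $d>0$, choose
$y\in C$ away from the finitely many points lying in $Z$ or in some $L_i$. Then
$y\notin Z$, and by Lemma \ref{standard} the pair $(Y,y)$ is standard with
$(d,s)\ne(0,1)$. Lemma \ref{containment} gives a non-constant multiplier at
$y$.
\end{proof}

The argument also recovers the description of the unstable hyperplanes given
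in \cite{FMV}.

\begin{corol}
A point $y\notin Z$ is unstable if and only if $y\in C$ for some KW variety
$C\cup L_1\cup\cdots\cup L_s$ containing $Z$.
\end{corol}

\begin{proof}
It only remains to see that $y$ is unstable when $d>0$ and $y\in C\cap L_i$.
In the coordinates of Lemma \ref{standard}, the components other than $L_i$
span $L'=\{w_i=0\}$. Then $L_i\cup L'$ is a KW variety of type $(0;2)$
containing $Z$, with distinguished point $y$, and this case was treated above.
\end{proof}

\subsection{The role of the hypotheses}

Proposition \ref{steiner} and Lemma \ref{criterion} only require that the
scheme $Z$ lie in no hyperplane. The stronger assumption on its support is what
makes $a$ diagonalizable in Lemma \ref{basis}. (In \cite{FMV} it serves a
similar purpose in the case $(d,s)=(0,1)$.) It cannot be dropped.

\begin{eg}
Let $Z\subset\p_2$ be the union of the first infinitesimal neighbourhoods of
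two points; no line contains this scheme. Let $u=0$ be the line joining the
points, and let $v$ be a linear form vanishing at neither. In $A$, the non-zero
nilpotent $a=u/v$ satisfies $av=u$ and $au=0$. So $\{u=v=0\}$ is an unstable
point outside $Z$. However, the KW varieties of $\p_2$ are reduced conics,
while the only conic containing $Z$ is $u^2=0$.
\end{eg}

\begin{rmk}\label{field}
The resolution \eqref{resolution} commutes with field extensions. Theorem
\ref{main} therefore holds over any field, and without rationality assumption
on $Z$, if points and KW varieties are taken over the algebraic closure.

If one allows only rational points over a finite field, our proof of
i)\,$\Rightarrow$\,ii) still applies, but the converse is false. Indeed, let
$Z$ be the set of all rational points of a smooth conic over $\mathbb F_q$,
with $q\ge4$. This conic is the only KW variety containing $Z$, so every
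rational unstable point lies on it, hence in $Z$.
\end{rmk}

\end{document}
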